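\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{\sc Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Pf}{\mathbb P}
\newcommand{\Ef}{\mathbb E}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\Rb}{\mathbb R}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Ub}{\bar U}
\newcommand{\pib}{\bar\pi}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\vr}{\varrho}
\newcommand{\e}{\varepsilon}
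\newcommand{\ind}{\mathbf 1}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\allowdisplaybreaks[1]

\begin{document}

\title[Random average process]{Process-level fluctuations of the
random average process in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove functional limit theorems for the height of the one-dimensional
random average process near a characteristic line. The weights may have
unbounded range, the initial increments may be dependent, and the mean
slope may be discontinuous. If the averaged weights have finite variance,
the finite-dimensional distributions converge on the scale $n^{1/4}$ to
those of a stochastic heat equation. If they have a moment of order above
four and the profile is not flat, the convergence is locally uniform in
space and time if and only if the local drift $D$ satisfies
$x^6\,\Pf(|D|>x)\to0$. In equilibrium we find a necessary and sufficient
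condition under finite variance alone. There the time marginal of the
limit is fractional Brownian motion with Hurst parameter $\frac14$, whether
or not the invariant distribution is a product measure. The main tool is a
Rosenthal-type inequality for quenched means of the dual random walk.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Height fluctuations along a characteristic}
In the random average process (RAP) each integer site carries a real
height. At every time step all heights are replaced by random convex
combinations of the previous ones. On the scale $n$ of both space and time
the profile travels at constant speed. An observer who travels with it sees
fluctuations of size $n^{1/4}$, correlated over distances $n^{1/2}$.

The model is due to Ferrari and Fontes \cite{FF}. Starting from a linear
profile, they proved a central limit theorem for one height and convergence
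of the increments to an invariant distribution. Bal\'azs, Rassoul-Agha and
Sepp\"al\"ainen \cite{BRS} identified the Gaussian space-time limit. Their
main theorem gives convergence of finite-dimensional distributions. It
assumes weights of bounded range and independent initial increments, with
$2+\alpha$ moments and with means and variances that are H\"older continuous
of order above $\frac12$. They obtain fractional Brownian motion in
equilibrium provided the invariant distribution is i.i.d., which is known
only for special weights.

The present paper strengthens that theorem in three directions.

\medskip

(i) Convergence holds at the process level, jointly in space and time, and we
determine the tail condition on the weights that is necessary and sufficient
for this.

\medskip

(ii) For finite-dimensional convergence, finite variance replaces bounded
range. The initial fluctuations need only have a scaling limit and obey a
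growth bound. This answers the question in \cite[Section 2]{BRS} about
dependent initial increments. The mean slope is allowed to jump.

\medskip

(iii) The fractional Brownian limit in equilibrium needs no assumption on
the form of the invariant distribution.

\subsection*{The tail condition and the dual random walk}
The observation window contains about $n^{3/2}$ space-time sites. A single
site whose local drift $D$ is of order $n^{1/4}$ creates a visible spike.
Hence one expects the condition $n^{3/2}\Pf(|D|>n^{1/4})\to0$. Proving that
spikes are the only obstruction is harder than in a model with additive
noise, because the noise of RAP is multiplied by the random gradient of the
height itself.

Heights are quenched expectations for a backward walk in a space-time random
environment. Their differences are martingales, with quadratic variation
given by a quenched collision count. We bound this count by its analogue for
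the averaged walk, through an energy estimate that holds for a whole class
of Orlicz functions. The resulting inequality is accurate enough for chaining
at the critical tail. The Gaussian limit is obtained separately. We write
RAP as a discrete heat equation whose noise is the fixed point of a
contraction, and compare that noise with a stationary one.

\subsection*{Further relevant literature}
The same Gaussian limits were first found for independent walks
\cite{Se05}; see the survey \cite{Se10}. Yu \cite{Yu} proved a continuum
analogue of \cite{BRS} for Howitt--Warren flows, again for
finite-dimensional distributions. Space-time tightness is known for
independent walks \cite{Ku}. Sepp\"al\"ainen and Zhai \cite{SZ} proved it
for the harness process, where they also treated mixing initial data and
non-product equilibria. In the harness process the weights are deterministic
and the noise is additive and i.i.d. A nonlinear surface with additive noise
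is treated in \cite{LLWZ} under eight moments. The tightness result in
\cite{BRS} concerns the forward quenched mean from one starting point, and
does not apply to the height. Fontes, Pent\'on Machado and Zuazn\'abar
\cite{FMZ} showed, for bounded range, that the equilibrium surface of RAP at a
fixed time has Brownian finite-dimensional limits. They left tightness open.
It follows from Theorem \ref{thm-eq} below.

Gaussian fluctuations of the quenched law of a walk, tested against smooth
functions, appear in \cite{BP}. The most general results we know are those of
Drillick and Parekh \cite{DP}, who assume exponential moments and cover all
dimensions and spatially correlated kernels. By duality such results describe
a single height started from a smooth profile. Noise proportional to the
gradient of a solution of the heat equation, as in \eqref{spde} below, was
found by Sau \cite{Sau} for the averaging process. Weak moment conditions
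like ours characterize the invariance principle in H\"older spaces \cite{RS},
and the exponent six arises from the same count of sites for directed
polymers \cite{DZ}.

Several ingredients of the proofs are borrowed. The duality and the martingale
decomposition come from \cite{FF,BRS}. Our energy estimate is a pathwise
relative of the potential kernel computation in \cite[Lemma 4.1]{BRS}. The
series for the equilibrium state is modeled on the one in \cite{SZ}. Discrete
heat equations with martingale noise are used in \cite{DP}, and comparison with
a stationary noise coefficient in \cite{GL}.

\subsection*{Organization of the paper}
Sections \ref{sec-rap} and \ref{sec-rw} state the results for RAP and for the
walk. Section \ref{sec-prelim} contains second moment calculations and a
central limit theorem. The results on the walk are proved in Section
\ref{sec-rwpf} and applied to RAP in Section \ref{sec-rappf}.

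\subsection*{Notation}
Space-time sites are $z=(x,\tau)$ and $w=(y,s)$, and $e_1=(1,0)$,
$e_2=(0,1)$. For a function of a site we write both $G(z)$ and $G_\tau(x)$.
The discrete gradient is $\nabla m(y)=m(y+1)-m(y)$. The norm of $\ell^r$ is
$\|\cdot\|_r$, while $\|\cdot\|_{L^2}$ refers to random variables. $\Pf$ and
$\Ef$ govern the weights and the initial data, and $E$ is used for auxiliary
processes. $B$ is standard Brownian motion. The centered normal law with
variance $v$ has density $\varphi_v$ and distribution function $\Phi_v$.
Constants $C,c>0$ may vary and may depend on the law of the weights.

\section{The random average process}\label{sec-rap}

The environment $\omega=\{u_\tau(x):(x,\tau)\in\Zb^2\}$ consists of i.i.d.\
random probability vectors $u_\tau(x)=(u_\tau(x,j):j\in\Zb)$. Let $u$ denote a
generic one and put $p(j)=\Ef u(j)$. Define the kernels
$U_\tau(x,y)=u_\tau(x,y-x)$ and $\Ub(x,y)=p(y-x)$. The heights evolve by
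\[
\si_\tau(x)=U_\tau\si_{\tau-1}(x)=\sum_j u_\tau(x,j)\,\si_{\tau-1}(x+j),
\qquad \tau\ge1,
\]
and their increments are $\eta_\tau(x)=\si_\tau(x)-\si_\tau(x-1)$. The
following assumptions are in force everywhere:
\be\label{standing}
p\text{ has span }1,\qquad \Pf\{\max_j u(j)<1\}>0,\qquad
\sum_j j^2p(j)<\infty .
\ee
Span 1 means that the differences of points in the support of $p$ generate
$\Zb$. The first two assumptions are those of \cite{BRS}. The process is well
defined whenever $\si_0$ grows at most linearly.

Three functions of $u$ measure the size of a step:
\[
D=\sum_j j\,u(j),\qquad L=\sum_j|j|\,u(j),\qquad
R^2=\sum_{k\ge1}\Bigl\{\Bigl(\sum_{j\ge k}u(j)\Bigr)^2
+\Bigl(\sum_{j\le-k}u(j)\Bigr)^2\Bigr\}.
\]
Since $|D|\le L$ and $R^2\le L$, Jensen's inequality gives
\be\label{jensen}
\max\bigl(\Ef|D|^k,\,\Ef R^{2k}\bigr)\le\Ef L^k\le\sum_j|j|^kp(j),
\qquad k\ge1.
\ee
Let $V=\Ef D$ and $b=-V$. Let $\si_D^2$ be the variance of $D$ and $\si_a^2$
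the variance of $p$. With $\hat u(\theta)=\sum_ju(j)e^{ij\theta}$, put
$\lambda=\Ef|\hat u|^2$, $\bar\lambda=|\hat p|^2$ and, as in \cite{BRS},
\[
\beta=\frac1{2\pi}\int_{-\pi}^{\pi}
\frac{1-\lambda(\theta)}{1-\bar\lambda(\theta)}\,d\theta,
\qquad \kappa=\frac{\si_D^2}{\beta\si_a^2}.
\]
We have $0<\beta\le1$, because $\bar\lambda\le\lambda\le1$ and the average of
$1-\lambda$ is $1-\Ef\sum_ju(j)^2>0$.

Consider a sequence of processes with initial heights
\[
\si_0^n(x)=m^n(x)+n^{1/4}f_n(x/\sqrt n).
\]
The profile $m^n$ and the fluctuation $f_n$ are subject to two hypotheses.
\begin{itemize}
\item[(I)] The $m^n$ are deterministic, $\sup_n\|\nabla m^n\|_\infty<\infty$,
and $n^{-1/2}\{m^n(\fl{r\sqrt n})-m^n(0)\}$ converges to a limit $F(r)$ for
each $r\in\Rb$.
\item[(II)] The $f_n$ are random continuous functions, independent of $\omega$.
They converge weakly in $C(\Rb)$, with the locally uniform topology, to some
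$f$. The variables $\sup_r|f_n(r)|/(1+|r|)$ are tight.
\end{itemize}
We observe the height at the sites
\[
z_n(t,r)=\bigl(\fl{ntb}+\fl{r\sqrt n},\,\fl{nt}\bigr),
\qquad (t,r)\in\Rb_+\times\Rb,
\]
and center it by the averaged evolution of the profile:
\[
h_n(t,r)=n^{-1/4}\bigl\{\si^n_\tau(x)-\Ub^\tau m^n(x)\bigr\},
\qquad (x,\tau)=z_n(t,r).
\]

To describe the limit, let $S_t\phi(r)=E\phi(r+\si_aB(t))$. The function $F$ is
Lipschitz, so the slope $\rho(t,r)=\partial_rS_tF(r)$ is bounded and continuous
on $\{t>0\}$. Let $W$ be a space-time white noise independent of $f$, and set
\be\label{limit}
h(t,r)=S_tf(r)+\si_a\sqrt\kappa\iint_{[0,t]\times\Rb}
\varphi_{\si_a^2(t-s)}(r-y)\,\rho(s,y)\,dW(s,y).
\ee
This is the mild solution of
\be\label{spde}
\partial_th=\tfrac12\si_a^2\,\partial_r^2h+\si_a\sqrt\kappa\,\rho\,\dot W,
\qquad h(0,\cdot)=f.
\ee

Call a sequence of processes $Y_n$ \emph{asymptotically continuous} if for all
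$T,\e>0$
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\Pf\Bigl\{
\sup_{v,v'\in[0,T]\times[-T,T],\ |v-v'|\le\delta}|Y_n(v)-Y_n(v')|>\e\Bigr\}=0 .
\]
Convergence \emph{at the process level} means convergence of
finite-dimensional distributions together with asymptotic continuity.
Equivalently, it is weak convergence to a continuous process in the uniform
norm on every compact set.

\begin{theorem}\label{thm-main}
Assume \eqref{standing}, {\rm(I)} and {\rm(II)}.

{\rm(a)} The finite-dimensional distributions of $h_n$ converge to those
of $h$.

{\rm(b)} Suppose $\sum_j|j|^{4+\alpha}p(j)<\infty$ for some $\alpha>0$. Then
$h_n$ converges to $h$ at the process level if
\be\label{tailD}
\lim_{x\to\infty}x^6\,\Pf(|D|>x)=0 .
\ee
If $F$ is not constant, condition \eqref{tailD} is also necessary.
\end{theorem}

By \eqref{jensen}, process-level convergence holds whenever $p$ has a sixth
moment, and in particular for bounded range. The next statement contains
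Theorem 2.1 of \cite{BRS}.

\begin{corollary}\label{cor}
For each $n$ let the increments $\eta_0^n(x)$ be independent, with means
$\vr(x/n)$ and variances $v(x/n)$. Assume that the family
$\{\eta_0^n(x)^2\}_{n,x}$ is uniformly integrable, that $v$ is continuous at
$\bar y$, and that $\vr(y)-\vr(\bar y)=o(|y-\bar y|^{1/2})$ as $y\to\bar y$.
Define $h$ with $\rho\equiv\vr(\bar y)$ and with $f$ a two-sided Brownian
motion of variance $v(\bar y)$. Then
\be\label{oldz}
n^{-1/4}\bigl\{\si^n_{\fl{nt}}(\fl{n\bar y}+\fl{r\sqrt n}+\fl{ntb})
-\si_0^n(\fl{n\bar y}+\fl{r\sqrt n})\bigr\}
\ee
converges to $h(t,r)-h(0,r)$ in finite-dimensional distributions. If $p$ has
a moment of order above four and \eqref{tailD} holds, it converges at the
process level.
\end{corollary}

\begin{remark}
Suppose the initial increments are stationary with mean $\vr$, obey Donsker's
theorem with limiting variance $v$, and satisfy
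$\Ef\max_{|x|\le k}|\si_0(x)-\vr x|\le C\sqrt k$. Then (II) holds with
$m^n(x)=\vr x$, by summation over dyadic ranges of $r$. So dependence affects
the limit only through $v$. In general $f$ need not be Gaussian.

If the function $\vr$ of Corollary \ref{cor} merely has one-sided limits
$\vr_\pm$ at $\bar y$, Theorem \ref{thm-main} still applies. The noise
coefficient is then
$\rho(t,r)=\vr_-+(\vr_+-\vr_-)\Phi_{\si_a^2t}(r)$.
\end{remark}

In equilibrium the criterion needs no hypothesis beyond \eqref{standing}. The
existence of an invariant distribution goes back to \cite{FF}.

\begin{theorem}\label{thm-eq}
Assume \eqref{standing} and let $\vr\in\Rb$.

{\rm(a)} Among the shift-ergodic laws on $\Rb^\Zb$ with mean $\vr$ and finite
variance, exactly one, $\mu_\vr$, is invariant for the increment process.
Started from any of these laws, $\eta_\tau$ converges weakly to $\mu_\vr$.

{\rm(b)} Let $\eta_0$ have law $\mu_\vr$ and let $\si_0(0)=0$. The
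finite-dimensional distributions of
$h_n^*(t,r)=n^{-1/4}\{\si(z_n(t,r))-\vr r\sqrt n\}$ converge to those of the
centered Gaussian process with $h^*(0,0)=0$ and
\[
E\bigl[(h^*(t,r)-h^*(t',r'))^2\bigr]
=\kappa\vr^2\,E\bigl|r-r'+\si_aB(|t-t'|)\bigr| .
\]

{\rm(c)} Suppose $\vr\si_D\ne0$. The convergence in {\rm(b)} holds at the
process level if and only if
\be\label{tailDR}
\lim_{x\to\infty}x^6\,\Pf(|D|+R>x)=0 .
\ee
\end{theorem}

Thus $h^*(0,\cdot)$ is a Brownian motion with variance $\kappa\vr^2$, and
$h^*(\cdot,0)$ is the fractional Brownian motion with covariance
$(2\pi)^{-1/2}\si_a\kappa\vr^2(\sqrt s+\sqrt t-\sqrt{|t-s|})$.

\begin{example}\label{ex}
Let $J$ be a positive integer random variable with finite variance. By a fair
coin toss independent of $J$, let $u$ equal $\frac12(\delta_0+\delta_1)$ or
$\frac12(\delta_{-J}+\delta_J)$. The drift is bounded and not constant, and
$R^2=J/2$ in the second case. So in equilibrium with $\vr\neq0$ process-level
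convergence holds exactly when $x^3\Pf(J>x)\to0$.

Now take $\Pf(J>x)\sim x^{-4}$ and $\si_0^n(x)=m^n(x)=|x|$. We show in Section
\ref{sec-mainpf} that $h_n$ is not asymptotically continuous. Hence in Theorem
\ref{thm-main}(b) no moment of order below four would do. We do not decide
the case of order exactly four.
\end{example}

\section{Random walk in a space-time random environment}\label{sec-rw}

\subsection{The backward walk}
Given $\omega$ and $z=(x,\tau)$, let $X^z_k$ be the Markov chain that starts at
$x$ and uses the kernel $U_{\tau-k}$ for its $(k+1)$st step. Its expectation
is $E^\omega$. When it reaches time level $s\le\tau$, its quenched and averaged
distributions are
\[
\pi^z_s=\delta_xU_\tau U_{\tau-1}\cdots U_{s+1},\qquad
\pib^z_s=\Ef\pi^z_s=\delta_x\Ub^{\tau-s}.
\]
Both are defined to be zero for $s>\tau$. Iterating the dynamics gives the
duality $\si(z)=E^\omega\si_0(X^z_\tau)$. For $\tau\ge0$ the centered quenched
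mean is
\[
Q(z)=E^\omega(X^z_\tau)-x-V\tau .
\]

\subsection{Bounds and limits for the quenched mean}
The natural distance between sites is
\[
d(z,z')=|\tau-\tau'|^{1/2}+|x-x'+V(\tau-\tau')|.
\]
Note that $d(z,z')\ge1$ if $z\ne z'$. For $q\ge2$ let $\Ac_q$ be the class of
even functions $\Psi\ge0$ such that $\Psi(0)=0$ and, on $(0,\infty)$,
$\Psi(x)/x^2$ is nondecreasing and $\Psi(x)/x^q$ is nonincreasing.

\begin{theorem}\label{thm-ros}
For each $q\ge2$ there is a constant $C$ such that, for all $\Psi\in\Ac_q$ and
all distinct $z,z'\in\Zb\times\Zb_+$, with $d=d(z,z')$,
\[
\Ef\Psi\bigl(Q(z)-Q(z')\bigr)\le C\Psi(\sqrt d\,)+Cd\;\Ef\Psi(|D|+R).
\]
\end{theorem}

The right side is Rosenthal's bound for a sum of $d$ independent terms.

\begin{theorem}\label{thm-qm}
The finite-dimensional distributions of $n^{-1/4}Q(z_n(t,r))$ converge to those
of \eqref{limit} with $f=0$ and $\rho\equiv1$. For process-level convergence,
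\eqref{tailDR} is sufficient and \eqref{tailD} is necessary. The two conditions
are equivalent when $\sum_j|j|^3p(j)<\infty$.
\end{theorem}

For bounded range the first assertion is Theorem 3.2 of \cite{BRS}.

\section{Random walk preliminaries}\label{sec-prelim}

\subsection{The averaged walk}
Let $\bar X_k$ be the walk from $0$ with step distribution $p$, and let $p_k$ be
its law. By \eqref{standing},
\be\label{ratio}
\frac{1-\cos\theta}{1-\bar\lambda(\theta)}\quad
\text{is continuous and positive on $[-\pi,\pi]$, with value }
\frac1{2\si_a^2}\text{ at }0.
\ee
The symmetric walk with characteristic function $\bar\lambda$ is irreducible.
Its potential kernel \cite[Sections 28--29]{Sp} is
\[
\bar a(x)=\frac1{2\pi}\int_{-\pi}^\pi
\frac{1-\cos x\theta}{1-\bar\lambda(\theta)}\,d\theta .
\]

\begin{lemma}\label{lm-walk}
{\rm(i)} $\|p_k\|_\infty\le\|\nabla p_k\|_1\le C(k+1)^{-1/2}$.

{\rm(ii)} The function $\bar a$ is Lipschitz, and
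$\bar a(x)/|x|\to1/(2\si_a^2)$ as $|x|\to\infty$.

{\rm(iii)} If $k=\tau-\tau'\ge0$, then
\[
\bar A(z,z'):=\sum_{s\in\Zb}\|\pib^z_s-\pib^{z'}_s\|_2^2
=2E\bar a(x-x'+\bar X_k)\le Cd(z,z').
\]
\end{lemma}

\begin{proof}
Parts (i) and (ii) are classical, and we recall short arguments.

(i) By span 1, some $p_{k_0}$ charges two neighboring points. Hence it dominates
$\e\nu$, where $\e>0$ and $\nu$ is uniform on these points. So $p_k$ is a mixture
of convolutions of $\nu^{*N}$ with probability vectors, where $N$ is binomial
with parameters $\fl{k/k_0}$ and $\e$. Now use
$\|\nabla\nu^{*N}\|_1=2\|\nu^{*N}\|_\infty\le C(N+1)^{-1/2}$ and
$E(N+1)^{-1}\le C/(k+1)$.

(ii) The limit is Fej\'er's theorem for the function \eqref{ratio}. Let
$\Gamma_N$ be the Green function of the symmetric walk up to time $N$, so that
$\bar a(x)=\lim_N\{\Gamma_N(0,0)-\Gamma_N(0,x)\}$. Let $\Gamma'$ be the Green
function of this walk killed at the point $1$. The strong Markov property and
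symmetry give
\[
\Gamma_N(0,x)-\Gamma_N(1,x)\le\Gamma'(0,x)=\Gamma'(x,0)\le\Gamma'(0,0)<\infty .
\]
Thus $\bar a(x-1)-\bar a(x)\le\Gamma'(0,0)$ for all $x$. As $\bar a$ is even,
it is Lipschitz.

(iii) Apply Parseval's identity, separately for $\tau'<s\le\tau$ and for
$s\le\tau'$:
\[
\bar A(z,z')=\frac1{2\pi}\int_{-\pi}^\pi
\frac{1-\bar\lambda^k+|e^{i(x-x')\theta}\hat p^k-1|^2}{1-\bar\lambda}\,d\theta .
\]
The numerator equals $2-2E\cos((x-x'+\bar X_k)\theta)$. The inequality follows
from (ii).
\end{proof}

For real $\nu\in\ell^2(\Zb)$ define the energy
\[
\|\nu\|_*^2=\sum_{k\ge0}\|\nu\Ub^k\|_2^2
=\frac1{2\pi}\int_{-\pi}^\pi\frac{|\hat\nu|^2}{1-\bar\lambda}\,d\theta .
\]
The vectors of finite energy form a Hilbert space, in which
\be\label{dissip}
\|\nu\Ub\|_*^2=\|\nu\|_*^2-\|\nu\|_2^2 .
\ee
Signed measures $\nu,\nu'$ with total mass zero and finite first absolute moment
belong to this space, and the Fourier representation gives
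\be\label{inner}
\langle\nu,\nu'\rangle_*=-\sum_{x,y}\nu(x)\nu'(y)\,\bar a(x-y).
\ee
The partial sums $\sum_{j\le k}(u-\delta_0)(j)$, as a function of $k$, have
$\ell^2$ norm $R$. Therefore \eqref{ratio} implies
\be\label{Rnorm}
cR\le\|u-\delta_0\|_*\le CR .
\ee
The vectors $\Theta_{y,s}=\delta_y(U_s-\Ub)$ are independent and centered, and
\be\label{theta}
\Ef\|\Theta_{y,s}\|_*^2=\frac1{2\pi}\int_{-\pi}^\pi
\frac{\lambda-\bar\lambda}{1-\bar\lambda}\,d\theta=1-\beta<1 .
\ee
This strict inequality drives both the contraction below and the energy
estimate of Section \ref{sec-rwpf}.

\subsection{Noise fields}
Let $\Fc_s$ be generated by the weights up to time $s$ and by a fixed
$\sigma$-field independent of $\omega$, which can carry initial data. A
\emph{noise} is a field $\ga=(\ga(w):w\in\Zb^2)$ such that $\ga_s(y)$ is
measurable for $\Fc_{s-1}\vee\sigma(u_s(y))$ and
\[
\Ef[\ga_s(y)\mid\Fc_{s-1}]=0,\qquad
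\nn\ga:=\sup_w\|\ga(w)\|_{L^2}<\infty .
\]
Noises form a Banach space, and their values at distinct sites are orthogonal.
A noise is \emph{local} if each $\ga_s(y)$ is a function of $u_s(y)$ alone. The
basic example is the centered drift $g_s(y)=\sum_jju_s(y,j)-V$.

Say that $\ga$ has \emph{finite past} if $\ga_s=0$ for all $s$ below some level.
In that case the recursion
\be\label{rec}
G_\tau=U_\tau G_{\tau-1}+\ga_\tau,
\ee
started from zero below that level, has the solution
\be\label{Gq}
G^\ga(z)=\sum_w\pi^z(w)\ga(w).
\ee
The series converges absolutely in $L^1$. The next lemma trades the random
kernel in \eqref{Gq} for the averaged one.

\begin{lemma}\label{lm-noise}
There is a bounded linear map $\ga\mapsto\xi^\ga$ on noises with the following
properties.

{\rm(i)} If $\ga$ has finite past, then $G^\ga(z)=\sum_w\pib^z(w)\xi^\ga(w)$.
If $\ga_s=0$ for $s\le0$, then
\be\label{Gvar}
\Ef[G^\ga(z)^2]\le C\nn\ga^2\sqrt\tau\qquad(\tau\ge0).
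\ee

{\rm(ii)} Suppose $\sup_n\nn{\ga^n}<\infty$ and $w_n$ are sites such that
$\|\ga^n(w_n+e)\|_{L^2}\to0$ for each $e\in\Zb^2$. Then
$\|\xi^{\ga^n}(w_n+e)\|_{L^2}\to0$ for each $e$.

{\rm(iii)} The variables $\xi^*(w):=\xi^g(w)$ are the translates of one
function of $\omega$, and $\Ef[\xi^*(w)^2]=\si_D^2/\beta=\si_a^2\kappa$.
\end{lemma}

\begin{proof}
For a noise $\xi$ put
\[
(\Kc\xi)_s(y)=\sum_{k\ge0}\sum_{y'}(\Theta_{y,s}\Ub^k)(y')\,\xi_{s-1-k}(y').
\]
The coefficients are centered functions of $u_s(y)$, hence independent of
$\Fc_{s-1}$. The terms are therefore orthogonal, $\Kc\xi$ is a noise, and by
\eqref{theta}
\be\label{Kconv}
\Ef[(\Kc\xi)(w)^2]=\sum_{e\in\Zb^2}K(e)\,\Ef[\xi(w+e)^2],
\ee
with a fixed kernel $K\ge0$ of total mass $1-\beta$. So $\Kc$ has norm at most
$\sqrt{1-\beta}$, and $\xi^\ga=\sum_{j\ge0}\Kc^j\ga$ solves $\xi=\ga+\Kc\xi$.

(i) If $\ga$ vanishes below some level, so does $\xi^\ga$. The field
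$G'(z)=\sum_w\pib^z(w)\xi^\ga(w)$ satisfies
$G'_\tau=\Ub G'_{\tau-1}+\xi^\ga_\tau$ and
$(\Kc\xi^\ga)_\tau=(U_\tau-\Ub)G'_{\tau-1}$. Hence it solves \eqref{rec} and
equals $G^\ga$. Bound \eqref{Gvar} follows from orthogonality and Lemma
\ref{lm-walk}(i).

(ii) By \eqref{Kconv} and dominated convergence, the hypothesis passes from
$\ga^n$ to $\Kc\ga^n$. The series $\sum_j\Kc^j\ga^n$ converges uniformly in $n$.

(iii) The construction commutes with translations. Given $u_s(y)$, the variable
$(\Kc\xi^*)_s(y)$ has mean zero, so it is orthogonal to $g_s(y)$. Thus
$\Ef[\xi^*(w)^2]=\si_D^2+(1-\beta)\Ef[\xi^*(w)^2]$.
\end{proof}

\begin{lemma}\label{lm-clt}
Let $a_n\in\ell^2(\Zb^2)$ be deterministic, with $\|a_n\|_\infty\to0$ and
$\|a_n\|_2^2\to v\in[0,\infty)$. Then $\sum_wa_n(w)\xi^*(w)$ converges weakly to
the centered normal law with variance $v\si_a^2\kappa$.
\end{lemma}

\begin{proof}
By truncation we may assume that each $a_n$ has finite support. Reveal the
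environment in order of increasing time, and from left to right within a level.
The sum is then a martingale. Its conditional variance is
$\sum_wa_n(w)^2\zeta(w)$, where the
$\zeta(w)=\Ef[\xi^*(w)^2\mid\Fc_{s-1}]$ are translates of one integrable function
of $\omega$. Approximate this function in $L^1$ by a bounded function $\zeta'$ of
finitely many weights. The variance of $\sum_wa_n(w)^2\zeta'(w)$ is at most
$C(\zeta')\sum_wa_n(w)^4\to0$. It follows that the conditional variance converges
in $L^1$ to $v\si_a^2\kappa$. Lindeberg's condition holds because the $\xi^*(w)$
are identically distributed and $\|a_n\|_\infty\to0$. The martingale central
limit theorem \cite[Chapter 3]{HH} completes the proof.
\end{proof}

\section{Proofs for the backward walk}\label{sec-rwpf}

\subsection{Proof of Theorem \ref{thm-ros}}
Fix $q$. Constants in this subsection do not depend on $\Psi\in\Ac_q$. We use
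freely that $\Psi(ax)\le a^2\Psi(x)$ for $0\le a\le1$, that
$\Psi(ax)\le a^q\Psi(x)$ for $a\ge1$, and that
$\Psi(x+y)\le2^q\{\Psi(x)+\Psi(y)\}$.

We need Burkholder's inequality \cite[Theorem 21.1]{Bu}. Let $\Phi$ be continuous
and nondecreasing on $\Rb_+$, with $\Phi(0)=0$ and $\Phi(2x)\le c_0\Phi(x)$. Let
$M$ be a martingale started at $0$, with differences $\Delta_k$ and total
conditional variance $\langle M\rangle$. Then
\be\label{burk}
\Ef\Phi\bigl(\sup_k|M_k|\bigr)\le C\,\Ef\Phi\bigl(\langle M\rangle^{1/2}\bigr)
+C\,\Ef\Phi\bigl(\sup_k|\Delta_k|\bigr),
\ee
where $C$ depends only on $c_0$.

Fix distinct sites $z,z'$ with $\tau\ge\tau'$, write $d=d(z,z')$, and put
\[
\chi_s=\pi^z_s-\pi^{z'}_s,\qquad A=\sum_{s\le\tau}\|\chi_s\|_2^2 .
\]
Then $|\chi_s(y)|\le1$ and $\|\chi_s\|_2^2\le\|\chi_s\|_1\le2$. The vector
$\chi_s$ is measurable for the $\sigma$-field $\Hc_s$ of the weights at times
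strictly after $s$. The central estimate of the paper is the following.

\begin{lemma}\label{lm-energy}
We have $\Ef A\le Cd$ and, for all $\Psi\in\Ac_q$,
\[
\Ef\Psi(\sqrt A\,)\le C\Psi(\sqrt d\,)+Cd\;\Ef\Psi(R).
\]
\end{lemma}

Before proving it we draw the consequence we need.

\begin{proposition}\label{prop-ros}
Let $\ga$ be a local noise with finite past and $\nn\ga\le C_0$. There is a
constant $C=C(q,C_0)$ such that
\[
\Ef\Psi\bigl(G^\ga(z)-G^\ga(z')\bigr)\le C\Bigl\{\Psi(\sqrt d\,)+d\,\Ef\Psi(R)
+\sum_{s\le\tau}\Ef\|\chi_s\|_2^2\;\sup_y\Ef\Psi(\ga_s(y))\Bigr\}.
\]
\end{proposition}

\begin{proof}
By \eqref{Gq} the difference equals $\sum_{s,y}\chi_s(y)\ga_s(y)$. Reveal the
environment in order of decreasing time, and from left to right within a level.
Since $\ga$ is local, every finite subsum is a martingale with conditional
variance at most $C_0^2A$. By independence,
$\Ef\Psi(\chi_s(y)\ga_s(y))\le\Ef[\chi_s(y)^2]\,\Ef\Psi(\ga_s(y))$. Apply
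\eqref{burk}, bound the supremum in its last term by a sum, and use Fatou's lemma
and Lemma \ref{lm-energy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ros}]
The field $Q$ solves \eqref{rec} with $\ga_s=g_s\ind\{s\ge1\}$. Apply the
proposition, with $\Ef A\le Cd$, $|g|\le|D|+|V|$ and
$d\,\Psi(1)\le\Psi(\sqrt d\,)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm-energy}]
Let $\bar\chi_s=\Ef\chi_s$ and $\nu_s=\chi_s-\bar\chi_s$. The signed measure
$\nu_s$ has mass zero and a finite first absolute moment, and $\|\nu_s\|_1\le4$.
The point mass that enters $\chi_s$ at level $\tau'$ is deterministic and cancels
in $\nu_s$. Hence $\nu_\tau=0$ and, for all $s\le\tau$,
\be\label{nurec}
\nu_{s-1}=\nu_s\Ub+N_s,\qquad N_s=\sum_y\chi_s(y)\Theta_{y,s}.
\ee

\emph{Step 1: the size of $N_s$.}
Condition on $\Hc_s$. Then $N_s$ is a sum of independent centered vectors, and by
\eqref{theta}
\be\label{N2}
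\Ef[\,\|N_s\|_*^2\mid\Hc_s]=(1-\beta)\|\chi_s\|_2^2 .
\ee
Following Yurinskii \cite{Yur}, reveal the weights $u_s(y)$ one at a time and
consider the Doob martingale of $\|N_s\|_*$. By the triangle inequality and
\eqref{Rnorm}, its difference at site $y$ is bounded in absolute value by
\[
|\chi_s(y)|\bigl(\|\Theta_{y,s}\|_*+\Ef\|\Theta_{y,s}\|_*\bigr)
\le C|\chi_s(y)|\bigl(1+R(u_s(y))\bigr).
\]
Its initial value is at most $\|\chi_s\|_2$ and its conditional variance at most
$C\|\chi_s\|_2^2$. So \eqref{burk} gives
\be\label{NPsi}
\Ef[\Psi(\|N_s\|_*)\mid\Hc_s]\le C\Psi(\|\chi_s\|_2)
+C\|\chi_s\|_2^2\,\Ef\Psi(1+R)\le C\|\chi_s\|_2^2\,\Ef\Psi(1+R).
\ee
Since $\Ef R^4<\infty$ by \eqref{jensen}, the case $\Psi(x)=x^4$ yields
\be\label{N4}
\Ef[\,\|N_s\|_*^4\mid\Hc_s]\le C\|\chi_s\|_2^2 .
\ee

\emph{Step 2: the energy balance.}
By \eqref{nurec} and \eqref{dissip},
\[
\|\nu_{s-1}\|_*^2=\|\nu_s\|_*^2-\|\nu_s\|_2^2+(1-\beta)\|\chi_s\|_2^2+\Delta_s,
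\]
where
\[
\Delta_s=2\langle\nu_s\Ub,N_s\rangle_*+\|N_s\|_*^2-(1-\beta)\|\chi_s\|_2^2 .
\]
By \eqref{N2}, $\Ef[\Delta_s\mid\Hc_s]=0$. Also
\[
\|\nu_s\|_2^2\ge\|\chi_s\|_2^2-2\|\chi_s\|_2\|\bar\chi_s\|_2
\ge(1-\tfrac\beta2)\|\chi_s\|_2^2-\tfrac2\beta\|\bar\chi_s\|_2^2 .
\]
Sum over $k<s\le\tau$ and use Lemma \ref{lm-walk}(iii):
\be\label{balance}
Z_k:=\|\nu_k\|_*^2+\frac\beta2\sum_{k<s\le\tau}\|\chi_s\|_2^2\le Cd+M_k,
\qquad M_k=\sum_{k<s\le\tau}\Delta_s .
\ee
Here $M_k$ is a martingale as $k$ decreases. Taking expectations proves
$\Ef A\le Cd$.

\emph{Step 3: the conditional variance of $M$.}
The convolution $H=\bar a*(\nu_s\Ub)$ has a deterministic Lipschitz constant,
because $\bar a$ is Lipschitz and $\|\nu_s\Ub\|_1\le4$. By \eqref{inner},
\[
|\langle\nu_s\Ub,\Theta_{y,s}\rangle_*|
=\Bigl|\sum_j\bigl(u_s(y,j)-p(j)\bigr)\bigl(H(y+j)-H(y)\bigr)\Bigr|
\le C\bigl(L(u_s(y))+\Ef L\bigr).
\]
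Given $\Hc_s$, these inner products are independent and centered. As
$\Ef L^2<\infty$, this and \eqref{N4} give
\be\label{Dvar}
\Ef[\Delta_s^2\mid\Hc_s]\le C\|\chi_s\|_2^2 .
\ee

\emph{Step 4: closing the estimate.}
We may assume $\Ef\Psi(R)<\infty$. Let $\Phi(x)=\Psi(\sqrt x)$, so that
$\Phi(\delta x)\le\delta\Phi(x)$ for $0<\delta\le1$. Fix $k_0<\tau$, stop $M$ at
level $k_0$, and put $Z=\max_{k_0\le k\le\tau}Z_k$. Since
$\|\nu_k\|_*\le\sum_{k<s\le\tau}\|N_s\|_*$, bound \eqref{NPsi} shows that
$\Ef\Phi(Z)<\infty$. By \eqref{Dvar} and the definition of $\Delta_s$,
\[
\langle M\rangle^{1/2}\le C\sqrt Z\le\delta Z+C/\delta,\qquad
|\Delta_s|\le\delta Z+(1+\delta^{-1})\|N_s\|_*^2+2
\]
for $k_0<s\le\tau$. Insert these bounds in \eqref{burk}, and use \eqref{balance}
and $d\ge1$:
\[
\Ef\Phi(Z)\le C\delta\,\Ef\Phi(Z)
+C_\delta\Bigl\{\Phi(d)+\sum_{s\le\tau}\Ef\Psi(\|N_s\|_*)\Bigr\}.
\]
The first constant does not depend on $\delta$, so for small $\delta$ the first
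term can be absorbed on the left. By \eqref{NPsi} the last sum is at most
\[
C\,\Ef A\cdot\Ef\Psi(1+R)\le C\Psi(\sqrt d\,)+Cd\,\Ef\Psi(R).
\]
Let $k_0\to-\infty$. Then $Z$ increases to a limit that is at least $\beta A/2$.
\end{proof}

\subsection{Criteria for tightness}
For a field $G$ write $[G]_n(t,r)=n^{-1/4}G(z_n(t,r))$. The \emph{sheared
coordinates} of $(x,\tau)$ are $(i,\tau)$ with $i=x-\fl{b\tau}$. Those of
$z_n(t,r)$ are $(r\sqrt n,nt)+O(1)$, and for $\tau\ge0$ the site with sheared
coordinates $(i,\tau)$ is $z_n(\tau/n,i/\sqrt n)$. Let
\[
\Lambda_n(T)=\{z:\ 0\le\tau\le nT,\ |i|\le T\sqrt n\}.
\]

We apply Proposition \ref{prop-ros} to dilations of
$\psi(x)=\min(x^2,x^8)\in\Ac_8$. For any random variable $Y$ and $2<k<8$, as
$x\to\infty$,
\be\label{psitail}
x^k\,\Pf(|Y|>x)\to0\quad\text{implies}\quad x^k\,\Ef\psi(Y/x)\to0 .
\ee
Indeed, the second quantity is
$\int_0^\infty\psi'(v)v^{-k}\cdot(xv)^k\Pf(|Y|>xv)\,dv$, and $\psi'(v)v^{-k}$ is
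integrable.

\begin{lemma}\label{lm-tight}
Assume $x^6\Pf(R>x)\to0$. Let $\ga^n$ be local noises with finite past and
$\sup_n\nn{\ga^n}<\infty$. Let $0\le a<1$, and put $\vartheta_n(s)=1+(n/s)^a$ for
$s\ge1$ and $\vartheta_n(s)=1$ for $s\le0$. Suppose that for some $\e_n\to0$
\be\label{tightcond}
\Ef\psi\bigl(n^{-1/4}\ga^n_s(y)\bigr)\le\e_nn^{-3/2}\vartheta_n(s)
\qquad\text{for all }n,y,s .
\ee
Then $[G^{\ga^n}]_n$ is asymptotically continuous.
\end{lemma}

\begin{proof}
By \eqref{psitail} we can enlarge $\e_n$ so that also
$\Ef\psi(n^{-1/4}R)\le\e_nn^{-3/2}$. Fix $T$ and write $G=G^{\ga^n}$. Let
$\ell\le\sqrt n$ range over $1,2,4,\dots$. Let $\mathcal P_\ell$ be the set of
pairs of distinct sites of $\Lambda_n(T+1)$ whose sheared coordinates lie in
$\ell\Zb\times\ell^2\Zb$ and satisfy $|i-i'|\le\ell$ and
$0\le\tau-\tau'\le4\ell^2$. There are at most $Cn^{3/2}\ell^{-3}$ such pairs,
and each has $d\le C\ell$. We claim that
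\be\label{level}
\Sigma_\ell:=\sum_{(z,z')\in\mathcal P_\ell}
\Ef\psi\bigl(n^{-1/4}(G(z)-G(z'))\bigr)
\le C\frac{\ell}{\sqrt n}+C\e_n\ell^{-2(1-a)} .
\ee

Use Proposition \ref{prop-ros} with $\Psi(x)=\psi(n^{-1/4}x)$. Its first term is
at most $C\ell^4n^{-2}$, and contributes $C\ell/\sqrt n$ in total. Its second
term contributes $C\e_n\ell^{-2}$. For the third term, note that $z-z'$ takes a
bounded number of values on $\mathcal P_\ell$. For each value, the numbers
$c_k=\Ef\|\chi_{\tau-k}\|_2^2$ do not depend on $z$, and $\sum_kc_k\le C\ell$.
Uniformly in $k\ge0$,
\[
\sum_{\tau\in\ell^2\Zb,\ 0\le\tau\le n(T+1)}\vartheta_n(\tau-k)
\le C(n^a+n\ell^{-2})\le Cn\ell^{-2(1-a)} .
\]
There are at most $C\sqrt n/\ell$ choices of $i$. So the third term contributes
at most
$C(\sqrt n/\ell)\cdot\ell\cdot\e_nn^{-3/2}\cdot n\ell^{-2(1-a)}$, and
\eqref{level} follows.

Let $Y_\ell=n^{-1/4}\max_{\mathcal P_\ell}|G(z)-G(z')|$. As
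$(|x|\wedge1)^8\le\psi(x)$, we have $\Ef(Y_\ell\wedge1)\le\Sigma_\ell^{1/8}$.
Given $0<\delta<1$ and $n$ large, let $\ell_0$ be the largest power of two not
above $\delta\sqrt n$. Let $O$ be the maximum of $n^{-1/4}|G(z)-G(z')|$ over
$z,z'\in\Lambda_n(T)$ with $|i-i'|\le\ell_0$ and $|\tau-\tau'|\le\ell_0^2$.

Round the sheared coordinates of $z$ and $z'$ down to $\ell\Zb\times\ell^2\Zb$
for $\ell=1,2,\dots,\ell_0$. The roundings of one site at scales $\ell$ and
$2\ell$ coincide or form a pair in $\mathcal P_\ell$. The two final roundings
coincide or form, in some order, a pair in $\mathcal P_{\ell_0}$. Hence
$O\le2\sum_{\ell\le\ell_0}Y_\ell$. Summing two geometric series gives
$\Ef(O\wedge1)\le C(\delta^{1/8}+\e_n^{1/8})$, which proves the lemma.
\end{proof}

The converse statements rest on the spikes described in the Introduction.

\begin{lemma}\label{lm-spike}
Suppose $[G^n]_n$ is asymptotically continuous. Fix $T$, and let $z$ range over
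the sites of $\Lambda_n(T)$ with $\tau\ge1$.

{\rm(i)} Let $B^n_z$ be events determined by $u_\tau(x)$ such that
\[
\Pf\bigl(B^n_z\cap\{|G^n(z)-G^n(z-e_2)|>n^{1/4}\}\bigr)\ge\tfrac12\Pf(B^n_z).
\]
Then $\sum_z\Pf(B^n_z)\to0$.

{\rm(ii)} Let $G^n=G^{\ga^n}$, where the $\ga^n$ are local noises that vanish for
$s\le0$ and $\sup_n\nn{\ga^n}<\infty$. Then
$\sum_z\Pf(|\ga^n(z)|>Kn^{1/4})\to0$ for some $K<\infty$.
\end{lemma}

\begin{proof}
(i) Let $v_n=\sum_z\Pf(B^n_z)$, and let $N$ count the sites at which the
intersection occurs. The $B^n_z$ are independent, so $\Ef N^2\le v_n+v_n^2$,
while $\Ef N\ge v_n/2$. Thus $\Pf(N>0)\ge v_n/(4+4v_n)$. Asymptotic continuity
forces $\Pf(N>0)\to0$.

(ii) By \eqref{rec},
\be\label{onestep}
G^n(z)-G^n(z-e_2)=\ga^n(z)+\sum_ju_\tau(x,j)
\bigl\{G^n_{\tau-1}(x+j)-G^n_{\tau-1}(x)\bigr\}.
\ee
Given $u_\tau(x)$, the sum has $L^2$ norm at most $Cn^{1/4}$ by \eqref{Gvar}. By
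Chebyshev's inequality, part (i) applies to $B^n_z=\{|\ga^n(z)|>Kn^{1/4}\}$ once
$K$ is large.
\end{proof}

\subsection{Finite-dimensional limits and proof of Theorem \ref{thm-qm}}
\label{sec-fdd}
Let $m^n$ satisfy (I) and put $m^n_s=\Ub^sm^n$. For $s\ge1$ define
\[
\ga^n_s=(U_s-\Ub)m^n_{s-1},\qquad \rho_n(y,s)=\nabla m^n_{s-1}(y),
\]
and let both vanish for $s\le0$. The $\rho_n$ are uniformly bounded. The $\ga^n$
are local noises of bounded norm, because
\be\label{gaL}
|\ga^n_s(y)|\le\|\nabla m^n\|_\infty\bigl(L(u_s(y))+\Ef L\bigr).
\ee
With $G^n=G^{\ga^n}$ we have
\be\label{duhamel}
E^\omega m^n(X^z_\tau)-m^n_\tau(x)=G^n(z),
\ee
since both sides solve \eqref{rec} and vanish at time $0$.

By Lemma \ref{lm-walk}(i), the second differences of $m^n_{s-1}$ are bounded by
$Cs^{-1/2}$. Expanding $m^n_{s-1}$ around $y$ therefore gives
\be\label{taylor}
\ga^n=\rho_ng+\tilde\ga^n,\qquad
|\tilde\ga^n_s(y)|\le C\sum_j\bigl(u_s(y,j)+p(j)\bigr)
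\min\bigl(|j|,\,j^2s^{-1/2}\bigr)\quad(s\ge1).
\ee

Say that sites $w_n=(y_n,s_n)$ \emph{approach} $(t,r)$ if $s_n/n\to t$ and
$(y_n+Vs_n)/\sqrt n\to r$. We claim that
\be\label{slope}
\rho_n(w_n)\to\rho(t,r)\quad\text{whenever $w_n$ approach $(t,r)$ and $t>0$.}
\ee
The convergence in (I) is locally uniform, with a common linear bound. So the
central limit theorem gives
$n^{-1/2}\{m^n_{s_n-1}(y_n)-m^n(0)\}\to S_tF(r)$. By the bound on second
differences, $\rho_n(w_n)$ is within $C\delta/\sqrt t$ of the difference quotient
of $m^n_{s_n-1}$ between $y_n$ and $y_n+\fl{\delta\sqrt n}$. Let $n\to\infty$ and
then $\delta\to0$ to get \eqref{slope}.

\begin{proposition}\label{prop-fdd}
The finite-dimensional distributions of $[G^n]_n$ converge to those of the
stochastic integral term in \eqref{limit}.
\end{proposition}

\begin{proof}
By \eqref{taylor}, Jensen's inequality and dominated convergence,
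$\sup_{n,y}\|\tilde\ga^n_s(y)\|_{L^2}\to0$ as $s\to\infty$. Let $w_n$ approach a
point with $t>0$. In view of \eqref{slope}, Lemma \ref{lm-noise}(ii) applies to
the noises $\ga^n-\rho_n(w_n)g$. By a subsequence argument, the uniformly bounded
quantities
\[
\delta_n(w)=\|\xi^{\ga^n}(w)-\rho_n(w)\xi^*(w)\|_{L^2}^2
\]
tend to zero uniformly on $\Lambda_n(T)\cap\{s\ge n/T\}$, for each $T$. They
vanish for $s\le0$.

Fix $(t,r)$, let $z=z_n(t,r)$, and put $a_n(w)=n^{-1/4}\pib^z(w)\rho_n(w)$. By
Lemma \ref{lm-noise}(i) and Lemma \ref{lm-walk}(i),
\[
\Bigl\|[G^n]_n(t,r)-\sum_wa_n(w)\xi^*(w)\Bigr\|_{L^2}^2
\le\frac C{\sqrt n}\sum_{s=1}^\tau\frac1{\sqrt{\tau-s+1}}
\sum_y\pib^z_s(y)\,\delta_n(y,s).
\]
For large $T$, the levels $s<n/T$ contribute at most $CT^{-1/2}$, and the sites
outside $\Lambda_n(T)$ at most $CT^{-2}$ by Chebyshev's inequality. The rest
vanishes as $n\to\infty$. Hence the left side tends to zero.

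Clearly $\|a_n\|_\infty\to0$. Let $z'$ and $a_n'$ correspond to a second point
$(t',r')$ with $t'\ge t$. Then
\[
\sum_wa_n(w)a'_n(w)=\frac1n\sum_{s=1}^\tau I_n(s),\qquad
I_n(s)=\sum_y\pib^z_s(y)\,\sqrt n\,\pib^{z'}_s(y)\,\rho_n(y,s)^2 .
\]
Let $s/n\to v\in(0,t)$. Apply the central limit theorem to $\pib^z_s$, the local
limit theorem to $\pib^{z'}_s$, and \eqref{slope}. This gives
\[
I_n(s)\to I(v)=\int_\Rb\varphi_{\si_a^2(t-v)}(r-y)\,
\varphi_{\si_a^2(t'-v)}(r'-y)\,\rho(v,y)^2\,dy .
\]
Since $0\le I_n(s)\le C\sqrt{n/(\tau-s+1)}$, we conclude that
$\sum_wa_n(w)a_n'(w)\to\int_0^tI(v)\,dv$. Now apply Lemma \ref{lm-clt} to linear
combinations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-qm}]
Take $m^n(x)=x$, so that $G^n=Q$ and $\ga^n_s=g_s\ind\{s\ge1\}$. Proposition
\ref{prop-fdd} gives the first assertion. Under \eqref{tailDR}, Lemma
\ref{lm-tight} applies by \eqref{psitail}. Conversely, asymptotic continuity and
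Lemma \ref{lm-spike}(ii) give $n^{3/2}\Pf(|D-V|>Kn^{1/4})\to0$. By monotonicity
of the tail this is \eqref{tailD}. Finally, a third moment of $p$ implies
$\Ef R^6<\infty$ by \eqref{jensen}.
\end{proof}

\section{Proofs for the random average process}\label{sec-rappf}

\subsection{Separation of initial and dynamical noise}
For $(x,\tau)=z=z_n(t,r)$ put
$S^n_t\phi(r)=E^\omega\phi(X^z_\tau/\sqrt n)$. By duality and \eqref{duhamel},
\be\label{split}
h_n(t,r)=[G^n]_n(t,r)+S^n_tf_n(r).
\ee
The next lemma removes the environment from the second term.

\begin{lemma}\label{lm-init}
Let $\mathcal T\subset\Rb_+\times\Rb$ be finite, or let it be compact and assume
$\sum_j|j|^3p(j)<\infty$. Then
$\sup_{(t,r)\in\mathcal T}|S^n_tf_n(r)-S_tf_n(r)|\to0$ in probability.
\end{lemma}

\begin{proof}
First replace $f_n$ by a fixed Lipschitz function $\phi$. The central limit
theorem, applied along convergent sequences $(t_n,r_n)$, shows that
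$\Ef S^n_t\phi(r)\to S_t\phi(r)$ locally uniformly. Apply \eqref{duhamel} to the
profile $n^{1/4}\phi(\cdot/\sqrt n)$. It gives
$S^n\phi-\Ef S^n\phi=[G^{\hat\ga^n}]_n$ for local noises $\hat\ga^n$, and by
\eqref{gaL}
\[
|\hat\ga^n_s(y)|\le Cn^{-1/4}\bigl(L(u_s(y))+\Ef L\bigr).
\]
By \eqref{Gvar}, $[G^{\hat\ga^n}]_n\to0$ in $L^2$ at every point. If $p$ has a
third moment, then $\Ef L^3$ and $\Ef R^6$ are finite, and \eqref{psitail} with
$k=3$ and $x=\sqrt n$ verifies \eqref{tightcond}. Lemma \ref{lm-tight} then makes
the convergence locally uniform in probability. This proves the claim for $\phi$.

Let $\e>0$. By (II) there are $M<\infty$ and a compact set
$\mathcal C\subset C(\Rb)$, whose members are bounded by $M(1+|r|)$, such that
$\Pf(f_n\in\mathcal C)\ge1-\e$ for all $n$. For $N\ge1$ let
$\phi_0(r)=(|r|-N)^+$. Choose piecewise linear functions $\phi_1,\dots,\phi_k$,
bounded by $M(1+2N)$ and constant on each side of $[-2N,2N]$, such that every
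member of $\mathcal C$ is within $\e$ of one of them on that interval. On the
event $f_n\in\mathcal C$ we then have $|f_n-\phi_l|\le\e+6M\phi_0$ on all of
$\Rb$, for some $l\ge1$. Consequently
\[
|S^nf_n-Sf_n|\le\max_{1\le l\le k}|S^n\phi_l-S\phi_l|+2\e
+6M(S^n\phi_0+S\phi_0).
\]
Apply the first part to $\phi_0,\dots,\phi_k$, and note that
$\sup_{\mathcal T}S\phi_0\to0$ as $N\to\infty$.
\end{proof}

The map $\phi\mapsto S\phi$ is continuous from
$\{\phi\in C(\Rb):|\phi(r)|\le M(1+|r|)\}$ into $C(\Rb_+\times\Rb)$. Truncate
$f_n$ at $\pm M(1+|r|)$ and let $M\to\infty$. Hypothesis (II) then gives
\be\label{Sf}
Sf_n\to Sf\quad\text{weakly in }C(\Rb_+\times\Rb).
\ee

\subsection{Proofs of Theorem \ref{thm-main} and Corollary \ref{cor}}
\label{sec-mainpf}

\begin{proof}[Proof of Theorem \ref{thm-main}]
(a) By \eqref{split} and Lemma \ref{lm-init}, $h_n-[G^n]_n-Sf_n\to0$ in
probability at each point. The processes $[G^n]_n$ and $Sf_n$ are independent.
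So Proposition \ref{prop-fdd} and \eqref{Sf} give the claim.

(b) Now Lemma \ref{lm-init} holds on compact sets. Hence $h_n$ is asymptotically
continuous if and only if $[G^n]_n$ is. We may assume $\alpha\le1$. Put
$a=1-\alpha/4$ and $k=2+3\alpha/2$. Then $2a\le k$ and $k+2a=4+\alpha$, so
\[
\min(|j|,\,j^2s^{-1/2})^k\le|j|^{4+\alpha}s^{-a}.
\]
As $\psi(x)\le|x|^k$, bound \eqref{taylor} and Jensen's inequality give, for
$s\ge1$,
\be\label{remainder}
\Ef\psi\bigl(n^{-1/4}\tilde\ga^n_s(y)\bigr)\le Cn^{-k/4}s^{-a}
=Cn^{-3/2-\alpha/8}(n/s)^a .
\ee

Assume \eqref{tailD}. By \eqref{psitail}, the term $\rho_ng$ in \eqref{taylor}
satisfies \eqref{tightcond}. By \eqref{remainder}, so does $\ga^n$. Since
$\Ef R^6<\infty$, Lemma \ref{lm-tight} proves sufficiency.

Conversely, let $[G^n]_n$ be asymptotically continuous and let $F$ be
nonconstant. Since $S_tF\to F$ as $t\to0$, the slope $\rho$ is bounded away from
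zero on some compact rectangle in $\{t>0\}$. By \eqref{slope} there are $c>0$ and
$T$ such that, for large $n$, at least $cn^{3/2}$ sites $w\in\Lambda_n(T)$ have
$s\ge cn$ and $|\rho_n(w)|\ge c$. Take $K$ from Lemma \ref{lm-spike}(ii). At
these sites
\[
\Pf\bigl(c|D-V|>(K+1)n^{1/4}\bigr)\le\Pf\bigl(|\ga^n(w)|>Kn^{1/4}\bigr)
+\Pf\bigl(|\tilde\ga^n(w)|>n^{1/4}\bigr).
\]
The last probability is $O(n^{-3/2-\alpha/8})$ by \eqref{remainder}. Summing over
the sites shows that the left side is $o(n^{-3/2})$, which is \eqref{tailD}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Translate space by $\fl{n\bar y}$ and subtract the initial height at that point.
This does not change the law of \eqref{oldz}. Let $m^n=\Ef\si_0^n$ and define
$f_n$ by linear interpolation. Uniform integrability makes the means and
variances bounded, so (I) holds with $F(r)=\vr(\bar y)r$. Donsker's theorem for
Lindeberg arrays gives the convergence in (II). Doob's inequality gives
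$\Ef\sup_{|r|\le2^k}f_n(r)^2\le C2^k$, and hence
$\Ef\sup_rf_n(r)^2/(1+|r|)^2\le C$.

With $(x,\tau)=z_n(t,r)$, expression \eqref{oldz} equals
\[
h_n(t,r)-h_n(0,r)+n^{-1/4}\bigl\{Em^n(x+\bar X_\tau)-m^n(\fl{r\sqrt n})\bigr\}.
\]
The hypothesis on $\vr$ provides a bounded function $\e$, with $\e(0+)=0$, such
that
\[
n^{-1/4}|m^n(y)-\vr(\bar y)y|\le
\Bigl(\frac{|y|+1}{\sqrt n}\Bigr)^{3/2}\e\Bigl(\frac{|y|+1}n\Bigr).
\]
Locally uniformly in $(t,r)$, the variable $(x+\bar X_\tau)/\sqrt n$ is bounded in
$L^2$ and $E(x+\bar X_\tau)=\fl{r\sqrt n}+O(1)$. So the deterministic term tends
to zero locally uniformly, and Theorem \ref{thm-main} applies.
\end{proof}

\begin{proof}[Proof of the claim in Example \ref{ex}]
Here $h_n=[G^n]_n$. The function $m^n_{s-1}(y)=E|y+\bar X_{s-1}|$ is convex, with
second difference $2p_{s-1}(-y)$. By the local limit theorem this is at least
$c/\sqrt n$ when $n/2\le s\le n$ and $|y+Vs|\le3\sqrt n$. Consider a site of
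$\Lambda_n(1)$ with $s\ge n/2$ that carries the weight
$\frac12(\delta_{-J}+\delta_J)$. At this site
\[
\ga^n_s(y)\ge c\,n^{-1/2}\min(J^2,n)-\Ef L .
\]
For each $K$ and large $n$, the right side exceeds $Kn^{1/4}$ as soon as
$J>C_Kn^{3/8}$. This has probability of order $n^{-3/2}$, and there are of order
$n^{3/2}$ such sites. So the conclusion of Lemma \ref{lm-spike}(ii) fails for
every $K$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-eq}}
We build the equilibrium state from the weights at times $s\le0$. Let $o=(0,0)$
and define
\be\label{Qstar}
Q^*(z)=\sum_{w\in\Zb^2}\bigl(\pib^z(w)-\pib^{o}(w)\bigr)\xi^*(w).
\ee
The series converges in $L^2$ by Lemma \ref{lm-walk}(iii). Let $Q^N$ be the field
\eqref{Gq} for the noise $g_s\ind\{s>-N\}$. Parts (i) and (ii) of Lemma
\ref{lm-noise} and dominated convergence show that
\be\label{approx}
Q^N(z)-Q^N(o)\to Q^*(z)\quad\text{in $L^2$ as }N\to\infty .
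\ee
The second moments on the left are bounded by $Cd(z,o)$. For $\tau\ge1$ the
kernel $U_\tau$ is independent of $Q^N_{\tau-1}-Q^N(o)$ and $Q^*_{\tau-1}$. Hence
\eqref{rec} passes to the limit:
\be\label{recstar}
Q^*_\tau=U_\tau Q^*_{\tau-1}+g_\tau,\qquad\tau\ge1 .
\ee
Consequently
\be\label{sistar}
\si^*(z)=\vr\,\bigl\{x+V\tau+Q^*(z)\bigr\},\qquad\tau\ge0,
\ee
is a random average process. It has $\si^*_0(0)=0$, and $\si^*_0$ is independent
of the weights at positive times. Its increments
\[
\eta^*(z)=\vr+\vr\sum_w\bigl(\pib^z(w)-\pib^{z-e_1}(w)\bigr)\xi^*(w)
\]
are translates of one square-integrable function of the i.i.d.\ environment. So
the law $\mu_\vr$ of $\eta_0^*$ is invariant and shift-ergodic, with mean $\vr$
and finite variance.

\medskip

\emph{Part {\rm(a)}.}
Let $\eta_0$ be shift-ergodic with mean $\vr$ and finite variance, and independent
of $\omega$. The spectral measure $\varsigma$ of $\eta_0-\vr$ has no atom at $0$.
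Therefore
\[
\e_s^2:=\|\Ub^s\eta_0(x)-\vr\|_{L^2}^2=\int\bar\lambda^s\,d\varsigma\to0 .
\]
As in \eqref{duhamel}, $\si_\tau=\Ub^\tau\si_0+G^\ga_\tau$ with
$\ga_s=(U_s-\Ub)\Ub^{s-1}\si_0$ for $s\ge1$, and $\ga_s=0$ otherwise. For
$s\ge1$,
\[
\ga_s(y)-\vr g_s(y)=\sum_j\bigl(u_s(y,j)-p(j)\bigr)
\bigl\{\Ub^{s-1}\si_0(y+j)-\Ub^{s-1}\si_0(y)-\vr j\bigr\}.
\]
The expression in braces is independent of $u_s(y)$ and has $L^2$ norm at most
$|j|\e_{s-1}$. By Jensen's inequality,
$\|\ga_s(y)-\vr g_s(y)\|_{L^2}\le C\e_{s-1}$. In particular $\ga$ is a noise, and
\[
\eta(z)-\eta^*(z)=\Ub^\tau\eta_0(x)-\vr
+\sum_w\bigl(\pib^z(w)-\pib^{z-e_1}(w)\bigr)\xi^{\ga-\vr g}(w).
\]
The coefficients form a fixed square-summable array, translated by $z$. By Lemma
\ref{lm-noise}(ii), the right side tends to zero in $L^2$ as $\tau\to\infty$. This
proves convergence to $\mu_\vr$, and with it uniqueness.

\medskip

\emph{Part {\rm(b)}.}
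We may use the realization \eqref{sistar}, for which
$h_n^*=\vr[Q^*]_n+O(n^{-1/4})$ uniformly. By Lemma \ref{lm-walk}(ii)--(iii) and
the central limit theorem,
\[
n^{-1/2}\bar A\bigl(z_n(t,r),z_n(t',r')\bigr)\to
\si_a^{-2}\,E\bigl|r-r'+\si_aB(|t-t'|)\bigr| .
\]
By polarization, the inner products of the arrays
$n^{-1/4}(\pib^{z_n(t,r)}-\pib^o)$ converge. Their entries are at most $n^{-1/4}$
in absolute value. Apply Lemma \ref{lm-clt} to linear combinations of
\eqref{Qstar}.

\medskip

\emph{Part {\rm(c)}.}
Assume \eqref{tailDR}. By \eqref{approx} we can choose $N=N(n)$ so large that
\[
\max_{z\in\Lambda_n(n)}|Q^N(z)-Q^N(o)-Q^*(z)|\to0\quad\text{in probability.}
\]
By \eqref{psitail}, Lemma \ref{lm-tight} applies to the noises
$g_s\ind\{s>-N(n)\}$. Hence $[Q^*]_n$ is asymptotically continuous.

For the converse, let $v$ be a deterministic probability vector with finite first
moment. Define $a^v(y,-k)=((v-\delta_0)\Ub^k)(y)$ for $k\ge0$, let $a^v$ vanish at
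positive times, and put
\[
Y_v=D(v)-V+\sum_wa^v(w)\xi^*(w).
\]
Then $\|a^v\|_\infty\le1$, and $\|a^v\|_2=\|v-\delta_0\|_*\ge cR(v)$ by
\eqref{Rnorm}. Write \eqref{recstar} in the form \eqref{onestep} and insert
\eqref{Qstar}. This shows that for $\tau\ge1$, given $u_\tau(x)=v$, the difference
$Q^*(z)-Q^*(z-e_2)$ has the law of $Y_v$.

We claim that for some $K<\infty$,
\be\label{anti}
\Pf(|Y_v|>\ell)\ge\tfrac12\quad\text{whenever $\ell\ge1$ and }
|D(v)|+R(v)>K\ell .
\ee
Otherwise there are $v_k$ and $\ell_k\ge1$ such that
$\Pf(|Y_{v_k}|>\ell_k)<\frac12$, while
$\theta_k=|D(v_k)-V|+\|a^{v_k}\|_2$ satisfies $\theta_k/\ell_k\to\infty$. Along a
subsequence, $(D(v_k)-V)/\theta_k\to c_1$ and $\|a^{v_k}\|_2/\theta_k\to c_2$,
with $|c_1|+c_2=1$. By Lemma \ref{lm-clt}, $Y_{v_k}/\theta_k$ converges to the
normal law with mean $c_1$ and variance $c_2^2\si_a^2\kappa$. Since $\kappa>0$,
this law has no atom at zero. So $\Pf(|Y_{v_k}|>\ell_k)\to1$, a contradiction.

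Now suppose $h_n^*$, and hence $[Q^*]_n$, is asymptotically continuous. By
\eqref{anti}, Lemma \ref{lm-spike}(i) applies to the events that the weight at $z$
has $|D|+R>Kn^{1/4}$. It gives $n^{3/2}\,\Pf(|D|+R>Kn^{1/4})\to0$, which is
\eqref{tailDR}. \qed

\begin{thebibliography}{99}

\bibitem{BRS} M.~Bal\'azs, F.~Rassoul-Agha and T.~Sepp\"al\"ainen.
The random average process and random walk in a space-time random environment
in one dimension. \emph{Comm. Math. Phys.} 266:499--545, 2006.

\bibitem{BP} C.~Boldrighini and A.~Pellegrinotti.
$T^{-1/4}$-noise for random walks in dynamic environment on $\Zb$.
\emph{Mosc. Math. J.} 1:365--380, 2001.

\bibitem{Bu} D.~L.~Burkholder.
Distribution function inequalities for martingales.
\emph{Ann. Probab.} 1:19--42, 1973.

\bibitem{DZ} P.~S.~Dey and N.~Zygouras.
High temperature limits for $(1+1)$-dimensional directed polymer with
heavy-tailed disorder. \emph{Ann. Probab.} 44:4006--4048, 2016.

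\bibitem{DP} H.~Drillick and S.~Parekh.
Random walks in space-time random media in all spatial dimensions: the full
subcritical fluctuation regime. arXiv:2510.22155.

\bibitem{FF} P.~A.~Ferrari and L.~R.~G.~Fontes.
Fluctuations of a surface submitted to a random average process.
\emph{Electron. J. Probab.} 3, no.~6, 1998.

\bibitem{FMZ} L.~R.~Fontes, M.~Pent\'on Machado and L.~Zuazn\'abar.
Scaling limit of an equilibrium surface under the random average process.
arXiv:2310.04252.

\bibitem{GL} Y.~Gu and J.~Li.
Fluctuations of a nonlinear stochastic heat equation in dimensions three and
higher. arXiv:1911.01416.

\bibitem{HH} P.~Hall and C.~C.~Heyde.
\emph{Martingale Limit Theory and Its Application}. Academic Press, 1980.

\bibitem{Ku} R.~Kumar.
Space-time current process for independent random walks in one dimension.
\emph{ALEA} 4:307--336, 2008.

\bibitem{LLWZ} D.-Z.~Liu, F.~Luo, T.~Wu and Y.~Zong.
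Subcritical limits of a 1D KPZ growth surface with finite moments.
arXiv:2609.08308.

\bibitem{RS} A.~Ra\v{c}kauskas and C.~Suquet.
Necessary and sufficient condition for the functional central limit theorem in
H\"older spaces. \emph{J. Theoret. Probab.} 17:221--243, 2004.

\bibitem{Sau} F.~Sau.
Tiny fluctuations of the averaging process around its degenerate steady state.
arXiv:2403.02032.

\bibitem{Se05} T.~Sepp\"al\"ainen.
Second-order fluctuations and current across characteristic for a
one-dimensional growth model of independent random walks.
\emph{Ann. Probab.} 33:759--797, 2005.

\bibitem{Se10} T.~Sepp\"al\"ainen.
\emph{Current Fluctuations for Stochastic Particle Systems with Drift in One
Spatial Dimension}. Ensaios Matem\'aticos 18, 2010.

\bibitem{SZ} T.~Sepp\"al\"ainen and Y.~Zhai.
Hammersley's harness process: invariant distributions and height fluctuations.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 53, 2017. arXiv:1504.07139.

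\bibitem{Sp} F.~Spitzer.
\emph{Principles of Random Walk}. Second edition, Springer, 1976.

\bibitem{Yu} J.~Yu.
Edwards--Wilkinson fluctuations in the Howitt--Warren flows.
\emph{Stochastic Process. Appl.} 126, 2016. arXiv:1412.3911.

\bibitem{Yur} V.~V.~Yurinskii.
Exponential bounds for large deviations.
\emph{Theory Probab. Appl.} 19:154--155, 1974.

\end{thebibliography}
\end{document}
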